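\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\CIG}{\mathcal{CIG}}
\newcommand{\SCIG}{\mathcal{SCIG}}
\newcommand{\ck}{\mathcal K}
\newcommand{\cu}{\mathcal U}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Quasi-isometries, folds, and iterated string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos \& Molinari characterised the quasi-planar graphs as those
that arise from a planar graph in boundedly many rounds of subdividing edges
and passing to the intersection graph of a cover by connected subgraphs. We
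give a short proof, valid for countable graphs and, with uniform constants,
for finite ones. It rests on one observation: two such intersection graphs
suffice to identify vertices at distance two. The rounds turn out to need no
subdivisions, so the quasi-planar graphs are exactly the iterated string
graphs. This solves a problem of the same authors.

Like the original proof, ours uses the theorem of Davies and of Chang,
Conroy, Tan \& Zheng that string graphs are quasi-planar. We include a short
proof of that theorem too.
\end{abstract}

\section{Introduction}

Coarse graph theory studies those features of a graph that survive a bounded
distortion of its metric; see \cite{GP} for background. A central class is
that of \emph{quasi-planar} graphs, the graphs quasi-isometric to a planar
graph. Georgakopoulos \& Molinari \cite{GM} recently described this class
without reference to distances. Our aim is to simplify their proof, and in
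doing so we strengthen their theorem.

A \emph{cover} of a graph $G$ is a family of connected subgraphs such that
each vertex and each edge of $G$ lies in one of them. Its intersection graph
is a \emph{cover-intersection-graph} of $G$. Following \cite{GM}, we write
$\CIG^n(G)$ for the class of graphs obtainable from $G$ by performing this
operation $n$ times. We write $\SCIG^n(G)$ for the larger class in which,
before each of the $n$ operations, edges may be subdivided into paths of
length at most~3. For planar $P$, the members of $\CIG^1(P)$ are
\emph{string graphs}, and those of $\CIG^n(P)$ are \emph{iterated string
graphs}. The link with quasi-planarity is the following result of Davies,
found independently for finite graphs by Chang, Conroy, Tan \& Zheng.

\begin{theorem}[\cite{CCTZ,Davies}]\label{string}
String graphs are quasi-planar, with universal constants.
\end{theorem}

To iterate this, one needs to move a cover across a quasi-isometry. In
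\cite[Corollary~1.5]{GM} this is deduced from two theorems on contraction
minors. We check it directly in Section~\ref{sec transport}, in the following
form.

\begin{proposition}\label{transport}
Let $G$ be $(M,A)$-quasi-isometric to $H$, and let $S\in\CIG^1(G)$. Then some
$T\in\CIG^1(H)$ satisfies $S\subseteq T\subseteq S^K$, where $K=M(2M+3A)+1$.
\end{proposition}

\begin{corollary}\label{backward}
If $P$ is planar, then every $S\in\SCIG^n(P)$ is quasi-planar, with constants
depending only on $n$.
\end{corollary}

\begin{proof}
For $n\geq1$ we have $S\in\CIG^1(G)$, where $G$ is a bounded subdivision of a
member of $\SCIG^{n-1}(P)$. Inductively, $G$ is quasi-isometric to a planar
graph. So $S$ is quasi-isometric to a string graph by
Proposition~\ref{transport}, and to a planar graph by Theorem~\ref{string}.
All constants involved depend on $n$ alone.
\end{proof}

The main theorem of \cite{GM} (Theorem~1.7 there) is the equivalence of
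\ref{m1} and \ref{m3} below. Whether \ref{m1} implies \ref{m2} was left
open, even for a single finite graph \cite[Problem~7.1]{GM}, and the expected
answer was negative.

\begin{theorem}\label{main}
For a countable graph $G$, the following are equivalent:
\begin{enumerate}
\item\label{m1} $G$ is $(M,A)$-quasi-isometric to a planar graph, for some
$M,A$;
\item\label{m2} $G\in\CIG^n(P)$ for some planar graph $P$ and some $n$;
\item\label{m3} $G\in\SCIG^n(P)$ for some planar graph $P$ and some $n$.
\end{enumerate}
Given \ref{m1}, one can take $n=4M(3A+1)(M+A+2)$. Given \ref{m3}, one can
take $M,A$ to depend on $n$ only. If $G$ is finite, the planar graphs can be
chosen finite.
\end{theorem}

Clearly \ref{m2} implies \ref{m3}, which implies \ref{m1} by
Corollary~\ref{backward}. To get from \ref{m1} to \ref{m3}, Georgakopoulos \&
Molinari turn the quasi-isometry into a bi-Lipschitz equivalence, factor this
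into `edge-slidings', and simulate each of those by a four-step construction
with two systems of labels. We replace all of this by \emph{folding}, that
is, identifying vertices at distance at most two. For each edge of $G$ we
hang a cycle on the planar graph, which keeps it planar, and then zip that
cycle along a path until only the desired edge is left. Everything else is
then folded onto $G$. The complete argument is in Sections
\ref{sec folds}--\ref{sec key}.

Folds are a classical tool \cite{CE,Stallings}, and building a graph by
folding up cycles is an idea of Stallings \cite{Stallings}. What we add is
that cover-intersection-graphs can perform them (Lemma~\ref{key}).

\subsection{Beyond planar graphs}

Planarity plays no part in the folding. Hence we also recover the general
form of the theorem, in which the starting graph is prescribed.

\begin{theorem}[{\cite[Theorem~1.8]{GM}}]\label{general}
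If $G$ is $(M,A)$-quasi-isometric to $H$, then $G\in\SCIG^n(H)$ for some
$n=n(M,A)$, using covers whose members have diameter at most~3. Conversely,
if $G\in\SCIG^n(H)$ using covers whose members have diameter at most $D$,
then $G$ and $H$ are quasi-isometric, with constants depending only on $n,D$.
\end{theorem}

\subsection{The role of string graphs}

Theorem~\ref{string} is a special case of Theorem~\ref{main}, and \cite{GM}
quotes it without proof. A reader content to do the same can stop after
Section~\ref{sec key}. To leave no part of the difficulty in a citation, we
prove it in Section~\ref{sec string}. The strategy there is not ours: it is
that of Chang et al.\ \cite{CCTZ}, which builds on \cite{BLT,CCLMST}. We only
carry it out more briefly, at the price of much worse constants.

\section{Preliminaries}

\subsection{Graphs}

Graphs are simple and countable. Such a graph is planar if and only if all
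its finite subgraphs are \cite{DS}. Thus planarity is preserved by
subdividing edges, and by \emph{attaching} leaves or cycles, each sharing
just one vertex with the old graph.

The \emph{intersection graph} of a family $(S_i)_{i\in I}$ has vertex set
$I$, with distinct $i,j$ adjacent when $S_i$ meets $S_j$. A family may have
repeated members. For a partition $\cu$ of $V(X)$, the \emph{quotient}
$X/\cu$ has the parts as vertices, two of them being adjacent when an edge of
$X$ joins them.

\subsection{Distances}

We write $d_G$ for graph distance. The graph $G^k$ on $V(G)$ joins any two
vertices at distance at most $k$ in $G$. A map $f\colon V(G)\to V(H)$ is an
\emph{$(M,A)$-quasi-isometry} if
\[
M^{-1}d_G(u,v)-A\leq d_H(f(u),f(v))\leq M d_G(u,v)+A
\qquad\text{for all } u,v,
\]
and each vertex of $H$ is within distance $A$ of the image of $f$. Rounding
up, we take $M\geq1$ and $A\geq0$ to be integers. If $G$ is finite, then $H$
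can be replaced by a finite subgraph: keep a geodesic between any two image
vertices in the same component, and a shortest path from each vertex of these
geodesics to the image.

If $S$ is the intersection graph of a cover $(S_i)$ of $G$, then
\begin{equation}\label{chain}
d_S(i,j)\leq d_G(u,v)+1\qquad\text{for all } u\in S_i,\ v\in S_j,
\end{equation}
because each edge of a $u$--$v$ geodesic lies in a member of the cover.

\section{Proof of Proposition~\ref{transport}}\label{sec transport}

Let $f$ be the quasi-isometry, let $(S_i)$ be the cover defining $S$, and put
$r:=M+A$. We thicken images as in \cite[Lemma~3.1]{GM}: let $T_i$ be the
subgraph of $H$ induced by the vertices within distance $r$ of $f(V(S_i))$.
It is connected, since $f$ sends adjacent vertices to vertices at distance at
most $r$. The $T_i$ form a cover of $H$, since $r\geq A+1$. Let $T$ be their
intersection graph.

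If $S_i$ meets $S_j$, then $T_i$ meets $T_j$. If $T_i$ meets $T_j$, then some
$u\in S_i$ and $v\in S_j$ satisfy $d_H(f(u),f(v))\leq2r$. Hence
$d_G(u,v)\leq M(2r+A)$, and $d_S(i,j)\leq K$ by \eqref{chain}. \qed

\section{Folds and quasi-isometries}

In this section we finish the proof of Theorem~\ref{main}, and then deduce
Theorem~\ref{general}.

\subsection{Folding}\label{sec folds}

\begin{definition}
A \emph{fold} of a graph $X$ is a quotient $X/\cu$ in which every part
$U\in\cu$ has a \emph{centre}: a vertex of $U$ within $d_X$-distance~2 of all
vertices of $U$.
\end{definition}

Singleton parts are allowed, so $X$ is a fold of itself. We use folds first
to create edges, and then to remove vertices.

\begin{lemma}\label{zip}
Let $X\subseteq Y\subseteq X^k$. One can attach cycles of length at most
$k+1$ to $X$ so that $k$ folds turn the resulting graph into $Y$.
\end{lemma}

\begin{proof}
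For each edge $uv\in E(Y)\setminus E(X)$, choose a path
$u=x_0,x_1,\dots,x_m=v$ in $X$ with $2\leq m\leq k$, and attach a cycle
$u\,x_1'\dots x_m'\,u$ at $u$. In the $i$th step identify $x_i'$ with $x_i$,
simultaneously for all cycles with $m\geq i$. At that moment both are
adjacent to $x_{i-1}$, so this is a fold, with the vertices of $X$ as the
centres of its non-singleton parts. In the end the edge $x_m'u$ has become
$vu$, and the rest of the cycle has merged with the chosen path.
\end{proof}

A \emph{retraction} of $Y$ onto a subgraph $G$ is a map
$\pi\colon V(Y)\to V(G)$ that fixes $V(G)$ and sends adjacent vertices to
vertices that are equal or adjacent in $G$.

\begin{lemma}\label{retract}
Suppose $Y$ has a retraction $\pi$ onto $G$, and each vertex of $Y$ is within
distance $k$ of $V(G)$. Then $k$ folds turn $Y$ into $G$.
\end{lemma}

\begin{proof}
In the $i$th step identify each $x$ satisfying $d_Y(x,V(G))=i$ with $\pi(x)$.
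Such an $x$ has a neighbour $y$ that already coincides with $\pi(y)$, and
$\pi(y)$ is equal or adjacent to $\pi(x)$. So this is a fold, with the
vertices of $G$ as the centres of its non-singleton parts. The final graph is
the quotient of $Y$ by the fibres of $\pi$, which is $G$.
\end{proof}

The next lemma is the reason for considering folds. We apply it first, and
prove it in Section~\ref{sec key}.

\begin{lemma}\label{key}
Every fold of $X$ lies in $\CIG^2(X)$, using covers whose members have
diameter at most~3.
\end{lemma}

\subsection{Proof of Theorem~\ref{main}}\label{sec main}

It remains to show that \ref{m1} implies \ref{m2}. Let $f$ be an
$(M,A)$-quasi-isometry from $G$ to a planar graph $H$ disjoint from $G$, and
put
\[
\ell:=M(3A+1),\qquad k:=\ell(M+A+2).
\]
Form $H'$ from $H$ by attaching each $v\in V(G)$ as a leaf at $f(v)$ (compare
\cite[Observation~2.2]{GP}). Set $\pi(v):=v$ for these leaves, and for
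$x\in V(H)$ choose $\pi(x)\in V(G)$ with $d_H(x,f(\pi(x)))\leq A$.

For each edge $xy$ of $H'$ we have $d_H(f(\pi(x)),f(\pi(y)))\leq 2A+1$, and
so $d_G(\pi(x),\pi(y))\leq\ell$. If $\pi(x)\neq\pi(y)$, subdivide $xy$ into a
path of length $d_G(\pi(x),\pi(y))$, and let $\pi$ map this path onto a
$\pi(x)$--$\pi(y)$ geodesic of $G$. Call the resulting planar graph $X$. Then
$\pi$ is a retraction of $Y:=X\cup G$ onto $G$.

Vertices adjacent in $G$ are within distance $M+A+2$ in $H'$, so
$X\subseteq Y\subseteq X^k$. Each vertex of $H'$ is within distance $A+1$ of
$V(G)$, so each vertex of $Y$ is within distance $\ell(A+2)\leq k$ of $V(G)$.

By Lemma~\ref{zip}, attaching cycles to $X$ gives a planar graph $P$ that
becomes $Y$ after $k$ folds. By Lemma~\ref{retract}, another $k$ folds yield
$G$. Thus $G\in\CIG^{4k}(P)$ by Lemma~\ref{key}. If $G$ is finite, we may
take $H$ finite, and then $P$ is finite too. \qed

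\subsection{Proof of Lemma~\ref{key}}\label{sec key}

Let $X/\cu$ be a fold. Consider all paths of $X$ that have length at most~2
and meet at most two parts. They include all vertices and edges, so they form
a cover of $X$. Let $Z$ be its intersection graph. For $U\in\cu$, let $Z_U$
be the subgraph of $Z$ induced by the paths that meet $U$.

Paths through a vertex of $U$ lie in $Z_U$, so each vertex and each edge of
$Z$ lies in some $Z_U$. A path through $x\in U$ meets a shortest path from
$x$ to the centre of $U$. These shortest paths belong to $Z_U$, as they have
length at most~2 and both ends in $U$, and they all meet at the centre. So
$Z_U$ is connected, with diameter at most~3, and $(Z_U)_{U\in\cu}$ is a cover
of $Z$.

For distinct parts $U,W$, the graphs $Z_U$ and $Z_W$ meet exactly when one of
our paths meets both $U$ and $W$. As such a path meets no third part, this
happens exactly when $X$ has a $U$--$W$ edge. So the intersection graph of
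$(Z_U)$ is $X/\cu$. \qed

\medskip
When all parts are singletons, these two covers are the ones used in
\cite[Remark~6.11]{GM} to show that $X\in\CIG^2(X)$.

\subsection{Proof of Theorem~\ref{general}}

Define $P$ as in Section~\ref{sec main}, now for arbitrary $H$. It suffices
to reach $P$ from $H$ in boundedly many $\SCIG$ steps. For this we must
attach leaves, subdivide boundedly, attach triangles, and subdivide boundedly
again. We use covers by stars, as in \cite[Remark~6.2]{GM}; all their members
will have diameter at most~2.

One step inserts a vertex into each edge of any chosen set: split the chosen
edges into three and the others into two, and cover by the middle edges and
the stars at the old vertices. Repeating this gives any bounded subdivision.

Two steps attach any collection of leaves and triangles. First split all
edges into two, and cover by the stars together with any number of copies of
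each old vertex. This attaches a clique at each old vertex. Then split the
old edges into two again, and cover by the subgraphs induced by the closed
neighbourhoods of the old vertices, together with one or two copies of each
new clique vertex. One copy yields a leaf, and two yield a triangle.

For the converse, let $S$ be the intersection graph of a cover $(S_i)$ of a
graph $X$ by subgraphs of diameter at most $D$, and pick $s_i\in S_i$. Each
vertex of $X$ is within distance $D$ of some $s_i$, and
$d_X(s_i,s_j)\leq D(d_S(i,j)+1)$. Together with \eqref{chain}, this makes
$i\mapsto s_i$ a quasi-isometry. Now compose these maps over the $n$ steps
with those given by the subdivisions. \qed

\section{Proof of Theorem~\ref{string}}\label{sec string}

Fix a cover $(S_i)$ of a planar graph $P$, with intersection graph $S$. A
\emph{strand} is a finite path contained in some $S_i$. Vertices, edges, and
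subpaths of strands are strands. For $x,y\in C\subseteq V(P)$, let
$\delta_C(x,y)$ be the least number of strands in $C$ that concatenate to an
$x$--$y$ walk, with $\delta_C(x,x)=0$. The balls
$B_C(x,r):=\{y\in C\mid\delta_C(x,y)\leq r\}$ are connected, and
$\delta_D\leq\delta_C$ on $C$ whenever $C\subseteq D$. Put
$\delta:=\delta_{V(P)}$.

\begin{lemma}\label{partition}
For a universal constant $c$, there is a partition $\ck$ of $V(P)$ such that
$P/\ck$ is planar, each part has $\delta$-diameter at most $c$, and the image
of each strand in $P/\ck$ is a graph of diameter at most $c$.
\end{lemma}

This implies Theorem~\ref{string}. Indeed, the quotient map $q$ satisfies
\[
d_{P/\ck}(q(x),q(y))\leq c\,\delta(x,y)
\quad\text{and}\quad
\delta(x,y)\leq(c+1)\,d_{P/\ck}(q(x),q(y))+c.
\]
If we pick $s_i\in S_i$, then $\delta(s_i,s_j)$ and $d_S(i,j)$ differ by at
most~1, and each vertex is within $\delta$-distance~1 of some $s_i$. So
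$i\mapsto q(s_i)$ is a quasi-isometry from $S$ to $P/\ck$.

We build $\ck$ from the outer face inwards. The next lemma provides one
layer.

\begin{lemma}\label{layer}
Let $P$ be finite and drawn in the plane, let $W\subseteq V(P)$ be connected,
and let $O$ be the set of vertices on the outer face of $P[W]$. There are
disjoint connected subsets of $W$, called \emph{clusters}, each of
$\delta$-diameter at most $168$, such that
\begin{enumerate}
\item\label{l1} their union $U$ is connected, and contains every strand in
$W$ that meets $O$;
\item\label{l2} from any strand in $W$ one can delete at most $340$ clusters
so that each remaining subpath meets at most $170$ clusters.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{partition}}

First let $P$ be finite. Apply Lemma~\ref{layer} to each component $W$ of
$P$, and then recursively to the components of $W\setminus U$. The clusters
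form a partition $\ck$ into connected sets, so $P/\ck$ is planar.

Say that a strand has \emph{rank~1} if it meets at most 340 clusters, and
\emph{rank at most $t+1$} if deleting at most 340 suitable clusters leaves
only subpaths of rank at most $t$. The image of a strand of rank at most $t$
has diameter at most $c_t$, where $c_1:=340$ and $c_{t+1}:=340(2c_t+3)$.
Indeed, in the inductive step the image is covered by at most 340 of its
balls of radius $c_t+1$, and each contains at most $2c_t+3$ vertices of a
geodesic.

So it suffices to show that every strand $R$ has rank at most~4. Let $W$ be
the smallest set of the recursion that contains $R$, so that $R$ meets the
corresponding $U$. By \ref{l2}, two rounds of deletions reduce $R$ to the
components of $R-U$. Any such component $R'$ lies in a component $W'$ of
$W\setminus U$, and has a neighbour in $U$. As $U$ is connected and contains
$O$, it is drawn in the outer face of $P[W']$. Hence $R'$ has a vertex on
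that face. By \ref{l1} the clusters constructed for $W'$ cover $R'$, and so
by \ref{l2} it has rank at most~2, as required.

If $P$ is infinite, exhaust it by finite subgraphs
$P_1\subseteq P_2\subseteq\dots$, each covered by the strands it contains,
and take a partition $\ck_n$ of each. Pass to a subsequence along which, for
any two vertices, the statement that they share a part is eventually always
true or always false. This defines a limit partition $\ck$. Both diameter
bounds persist, since each instance involves finitely many vertices. Every
finite subgraph of $P/\ck$ is isomorphic to a subgraph of some $P_n/\ck_n$,
so $P/\ck$ is planar. \qed

\subsection{Proof of Lemma~\ref{layer}}

We work in $P[W]$ throughout. Let $w_0w_1\dots w_n$, with $w_n=w_0$, be the
boundary walk of its outer face.

\medskip\noindent
\textbf{Step 1: sweeping along the outer face.}
We define a rooted tree of \emph{domains}, which are connected sets meeting
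$O$. The root is $W$. Given a domain $C$, let $a$ and $b$ be the first and
last terms of the walk that lie in $C$. Join them by $m:=\delta_C(a,b)$
consecutive strands in $C$. Their ends $a=x_0,\dots,x_m=b$ are the
\emph{markers} of $C$, and their union is its \emph{spine} (just $a$ if
$m=0$). Note that $\delta_C(x_i,x_j)=|i-j|$. The \emph{band}
\[
N_C:=\bigcup_i B_C(x_i,2)
\]
is connected, and contains every strand in $C$ that meets the spine. The
components of $C\setminus N_C$ that meet $O$ are the \emph{children} of $C$,
and the others are its \emph{pockets}. The bands and pockets partition $W$.

If $C\neq W$, then $w_0\notin C$, and the term preceding $a$ is a neighbour
of $N_C$ outside $C$. By induction down the tree, $W\setminus C$ is therefore
connected. We claim that
\begin{equation}\label{sep}
\text{if $C'$ is a child of $C$, then no strand meets both $C'$ and
$W\setminus C$.}
\end{equation}
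Otherwise some strand $R$ starts in $C'$ and leaves $C$ at its last vertex
only. The rest of $R$ is a strand in $C$ not contained in $N_C$, so it misses
the spine. Thus $C'\cup R\cup(W\setminus C)$ is a connected set that misses
the spine, and contains $w_0$ and some $w_j\in C'$. But $w_0,a,w_j,b$ occur
in this order on the walk. So an $a$--$b$ path in the spine, closed up by an
arc through the outer face, separates $w_0$ from $w_j$. This contradiction
proves \eqref{sep}.

By \eqref{sep}, every edge leaving a child of $C$ ends in $N_C$. Hence the
union of all bands is connected, and every edge leaving a pocket of $C$ ends
in the band of $C$ or of its parent.

\medskip\noindent
\textbf{Step 2: growing the clusters.}
Let $X_C$ be the union of $N_C$ with the pockets of the children of $C$, and
let $Y_C$ be the union of $N_C$ with the pockets of $C$ itself. Both are
subsets of $C$. The sets $X_C$ are pairwise disjoint, and so are the sets
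$Y_C$.

Start with a cluster $\{x\}$ for each marker $x$ of each domain $C$; we call
it a \emph{cluster of $C$}. To \emph{absorb} a connected set $B$ containing a
marker, add each component of the still unclustered part of $B$ to a cluster
containing one of its neighbours in $B$. Clusters remain disjoint and
connected. In seven stages $t=0,\dots,6$, absorb the balls $B_{X_C}(x_i,3)$,
for all domains $C$ and all markers $x_i$ of $C$ with $i\equiv t\pmod 7$.
Then perform seven more stages with $Y_C$ in place of $X_C$. The balls of any
one stage are disjoint, because $\delta_C(x_i,x_j)=|i-j|$.

During the first seven stages the clusters of $C$ stay inside $X_C$, and they
come to cover $N_C$. Each later ball lies inside a single $Y_C$. Therefore,
at all times,
\begin{equation}\label{who}
\text{$Y_C$ meets only clusters of $C$ and of its parent.}
\end{equation}
So a ball around a marker of $C$ only enlarges clusters of domains
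$D\supseteq C$, and for such $D$ it has $\delta_D$-diameter at most~6. After
the 14 stages, the cluster of a marker $x$ of $D$ thus lies in $B_D(x,84)$,
which gives the diameter bound. Moreover, if a strand in $D$ meets the
clusters of two markers $x_i,x_j$ of $D$, then $|i-j|\leq169$. Hence
\begin{equation}\label{few}
\text{a strand in a domain $D$ meets at most 170 clusters of $D$.}
\end{equation}

\medskip\noindent
\textbf{Step 3: checking \ref{l1} and \ref{l2}.}
The set $U$ is connected, since it contains all bands and each cluster meets
one. Let $z$ be a vertex in a pocket of $C$ that lies on a strand meeting
$O$. Follow the strand from $z$ towards $O$, up to its first vertex $y$
outside the pocket. Either $y\in N_C$ and this subpath lies in $Y_C$, or
$y\in N_D$ for the parent $D$ of $C$ and the subpath lies in $X_D$. In both
cases $z$ lies in an absorbed ball. This proves \ref{l1}.

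Given a strand $R$, let $C$ be the smallest domain containing it. Then $R$
meets $Y_C$, so by \eqref{sep} it misses all grandchildren of $C$. Delete the
clusters of $C$ and of its parent that meet $R$; there are at most 340 by
\eqref{few}. A remaining subpath avoids $N_C$, so it lies in a pocket of $C$,
or in $Y_{C'}$ for a single child $C'$. By \eqref{who} it meets no cluster in
the first case, and only clusters of $C'$ in the second. Now \eqref{few}
gives \ref{l2}. \qed

\section{Open problems}

Let $s(N)$ be the least $n$ such that every graph on $N$ vertices lies in
$\CIG^n(P)$ for some planar $P$. Lemmas \ref{zip} and \ref{key}, with $X$ a
spanning forest, show that $s(N)\leq 2N$. On the other hand $s$ is unbounded
by Corollary~\ref{backward}, since long subdivisions of $K_5$ are not
uniformly quasi-planar.

\begin{question}
How fast does $s(N)$ grow?
\end{question}

\end{document}
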